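# A short proof of Moerman's approximation theorem for toric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerman determined when a split toric variety satisfies $M$-approximation over a number field or the function field of a curve over an arbitrary field. We give a short proof from textbook facts. It uses no equidistribution of primes, no Weil bounds and no Cox coordinates. It also removes the hypothesis that $\operatorname{Pic}(C)$ is finitely generated from the converse.

## 1. The theorem

**Fields.** Let $(K,C)$ be a PF field. This means that either $K$ is a number field and $C=\operatorname{Spec}\mathcal O_K$, or $K$ is the function field of a regular projective curve $C$ over a field $k$. In the second case we replace $k$ by $H^0(C,\mathcal O_C)$. The finite places $v$ are the closed points of $C$, with completed local rings $\mathcal O_v\subset K_v$ and residue fields $k_v$. Put
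$$\rho=\{n\ge1:\ \mathcal O_v^\times\text{ is $n$-divisible for every finite }v\}.$$

**Toric pairs.** Let $X$ be a complete normal split toric variety over $K$. Denote its torus by $U$, its cocharacter lattice by $N$, its invariant prime divisors by $D_1,\dots,D_s$ and its ray generators by $\nu_1,\dots,\nu_s$. A *toric pair* $(X,M)$ is given by a set $\mathfrak M\subset(\mathbb N\cup\{\infty\})^s$ that contains $0$ and is stable under replacing all finite entries of a vector by $0$.

For a field $F\supset K$, a point $P\in X(F)$ lies in $(X,M)(F)$ if $\mathfrak M$ contains the vector whose $i$-th entry is $\infty$ when $P\in D_i$ and $0$ otherwise. For $v$ finite and $P\in X(K_v)$, let $\operatorname{mult}_v(P)$ be the vector of intersection multiplicities of $P$ with the closures of the $D_i$ in the toric scheme over $\mathcal O_v$. Put
$$Y_v=(X,M)(K_v),\qquad Z_v=\{P\in X(K_v):\operatorname{mult}_v(P)\in\mathfrak M\}.$$

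Fix a finite set of places $T$. Call a set of places $S$ *admissible* if it is finite, nonempty, and contains $T$ and all infinite places. The pair satisfies **$M$-approximation off $T$** if, for every admissible $S$, the points of $(X,M)(K)$ lying in $Z_v$ for all $v\notin S$ are dense in $\prod_{v\in S\setminus T}Y_v$. This is the formulation used in [Mo, §§1.1, 5.5]. Its translation into adelic density needs care when the $Z_v$ are not open; see §7.

If $X$ is smooth, $N_M$ and $N_M^+$ are the subgroup and the submonoid of $N$ generated by the vectors $\sum m_i\nu_i$, where $(m_i)\in\mathfrak M\cap\mathbb N^s$ and $\bigcap_{m_i>0}D_i\neq\emptyset$. In general they are defined on a toric resolution on which each $D_i$ pulls back to a divisor $\sum_jc_{ij}D'_j$, using the set $\{(m'_j):(\sum_jc_{ij}m'_j)_i\in\mathfrak M\}$.

> **Theorem.** Let $(X,M)$ be a toric pair over a PF field $(K,C)$.
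>
> 1. If $T\ne\emptyset$, then $M$-approximation off $T$ holds if and only if $|N:N_M|\in\rho$.
> 2. $M$-approximation off $\emptyset$ holds if and only if $N_M^+=N$.

### Previous work

This is the main theorem of Moerman [Mo, Theorem 1.3], except that he assumes $\operatorname{Pic}(C)$ finitely generated for the "only if" in (1). Special cases for Campana points are due to Nakahara–Streeter [NS] and Chen–Lehmann–Tanimoto [CLT]. Integral points on toric varieties over number fields are treated by Cao–Xu [CX], Santens [Sa] and Wei–Xu–Zhu [WXZ]. I know of no proof of the general theorem other than Moerman's.

### What is new

Besides removing the hypothesis on $\operatorname{Pic}(C)$, the proof simplifies each of the main steps.

| Step | In [Mo] | Here |
|---|---|---|
| Geometry | Cox quotients; invariance of approximation under resolution | One valuation formula on the torus |
| Squarefree elements, global fields | Four cases, using equidistribution of primes in idele classes, the prime ideal theorem and Hasse–Weil | One lattice-point count |
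| Squarefree elements, infinite $k$ | Iterated Riemann–Roch; generic smoothness of a pencil | A pencil and one derivative |
| The set $\rho$ | Classification using hereditarily Euclidean and ample fields; cohomology of the Jacobian; Brauer groups | A lemma on degrees, and a norm |

Several ideas are retained from [Mo]: building points from coprime squarefree elements, rescaling by a positive relation, using Capelli's theorem and divisibility of a Picard group, and finding obstructions in units and the product formula. The count in §3 is a form of the classical squarefree sieve; compare [GK, §3]. The logarithmic derivative in §6 is used as in the Mason–Stothers theorem. No result of these works is assumed.

### Notation and standard facts

If $K$ is global, let $|\cdot|_v$ be the modulus of Haar measure on $K_v$, and let $q_v=\#k_v$. If $k$ is infinite, let $|f|_v=2^{-v(f)\deg v}$. For admissible $S$, write $K_S=\prod_{v\in S}K_v$ and $\|x\|=\prod_{v\in S}|x_v|_v$, and let $\mathcal O_S$ be the ring of $S$-integers.

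Besides basic valuation theory, Kummer theory and toric geometry, we use the following.

* **(F1)** For $K$ global, $\mathcal O_S$ is discrete and cocompact in $K_S$. The group $\mathcal O_S^\times$ is finitely generated and cocompact in $\{x:\|x\|=1\}$. Class groups of number fields are finite [CF, Ch. II, §§14–18]. Also $\sum_v q_v^{-2}<\infty$.
* **(F2)** (Riemann–Roch [St, Ch. 1].) If $K$ is a function field and $\deg D\ge 2\operatorname{genus}(C)$, then $H^1(C,\mathcal O(D))=0$, and $L(D-v)\ne L(D)$ for every place $v$.
* **(F3)** For a smooth projective curve over an algebraically closed field, multiplication by a positive integer on $\operatorname{Pic}^0$ is surjective with finite kernel [Mu, §6].
* **(F4)** (Capelli [La, VI, Theorem 9.1].) Let $p$ be prime and let $\alpha$ be an element of a field $l$ that is not a $p$-th power. Then $x^p-\alpha$ is irreducible over $l$. If $p$ is odd or $\sqrt{-1}\in l$, then so is $x^{p^j}-\alpha$ for every $j$.

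## 2. Reduction to the torus

We have $U(F)=N\otimes F^\times$, and we write $t^a$ for $a\otimes t$. Each finite place gives a locally constant surjective homomorphism $v:U(K_v)\to N$ with $v(t^a)=v(t)a$.

Let $P\in U(K_v)$, and let $\sigma$ be a cone of the fan containing $a=v(P)$. Then $P$ is an $\mathcal O_v$-point of the chart $\operatorname{Spec}\mathcal O_v[\sigma^\vee\cap N^\vee]$. If $\nu_i\notin\sigma$, the closure of $D_i$ misses this chart. Otherwise its ideal is generated by the monomials $\chi^u$ with $\langle u,\nu_i\rangle>0$. So the $i$-th entry of $\operatorname{mult}_v(P)$ is
$$\psi_i(a)=\begin{cases}\min\{\langle u,a\rangle: u\in\sigma^\vee\cap N^\vee,\ \langle u,\nu_i\rangle>0\}&\text{if }\nu_i\in\sigma,\\ 0&\text{otherwise.}\end{cases}$$
Put $A=\{a\in N:\psi(a)\in\mathfrak M\}$. Then $0\in A$, and $P\in Z_v$ if and only if $v(P)\in A$.

If $X$ is smooth, then $\psi(\sum m_i\nu_i)=(m_i)$ whenever $(m_i)\in\mathbb N^s$ is supported on the rays of one cone. So $A$ is exactly the generating set in the definition of $N_M$. On a resolution as in §1, the pulled-back ideals are generated by the same monomials, so $\psi_i=\sum_jc_{ij}\psi'_j$ and $A$ is unchanged. In all cases, therefore, *$A$ generates $N_M$ as a group and $N_M^+$ as a monoid.*

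The set $U(K_v)$ is open in $X(K_v)$ and contained in $Y_v$. It is also dense: by the orbit–cone correspondence, every point of $X(K_v)$ is $\lim_{t\to0}ut^a$ for some $u\in U(K_v)$ and $a\in N$. Hence $M$-approximation off $T$ is equivalent to the following statement.

> $(*)$ For every admissible $S$, the set $U_A(S)=\{P\in U(K):v(P)\in A\text{ for all }v\notin S\}$ is dense in $\prod_{v\in S\setminus T}U(K_v)$.

The rest of the proof concerns only $(*)$.

## 3. Squarefree products

When $K$ is a function field, fix a nonzero $k$-derivation $\delta:K\to K$. One exists because $K/k$ is finitely generated and transcendental. Fix also $\tau\in K$ with $\delta\tau\ne0$.

The curve $C$ is covered by finitely many spectra of finitely generated $k$-algebras. Applying $\delta$ to their generators, we find integers $c_v\ge0$, almost all zero, with $v(\delta g)\ge-c_v$ whenever $g\in K$ and $v(g)\ge0$. Write $f\in K^\times$ as $\pi^eu$, with $\pi\in K$ a uniformizer at $v$ and $v(u)=0$. Then $\delta f/f=e\,\delta\pi/\pi+\delta u/u$, so
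$$v(\delta f/f)\ge-c_v-1,\qquad\text{and}\qquad v(\delta f/f)\ge-c_v\ \text{ if the integer $v(f)$ is zero in }k.\tag{D}$$
In particular, $\delta$ is $v$-adically continuous.

**Proposition 1.** *Let $S$ be admissible, let $W$ be a neighbourhood of $1$ in $K_S^\times$, and let $r\ge1$. If $x_1,\dots,x_r\in K_S^\times$ and all $\|x_i\|$ are sufficiently large in terms of $S,W,r$, then there are $f_i\in\mathcal O_S\cap x_iW$ with $v(f_1\cdots f_r)\le1$ for all $v\notin S$.*

*Proof for global $K$.* We may enlarge $S$, giving each $x_i$ the entry $1$ and $W$ the factor $\mathcal O_v^\times$ at each new place. So assume $r^2\sum_{v\notin S}q_v^{-2}<1$. Shrink $W$ to a product of closed balls centred at $1$, and normalize Haar measure so that $K_S/\mathcal O_S$ has volume $1$.

For a nonzero ideal $\mathfrak a\subset\mathcal O_S$, put $\mathrm{Nm}\,\mathfrak a=\#(\mathcal O_S/\mathfrak a)$. We claim:

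* (a) for fixed $\mathfrak a$, we have $\#(\mathfrak a\cap xW)\sim\operatorname{vol}(W)\,\|x\|/\mathrm{Nm}\,\mathfrak a$ as $\|x\|\to\infty$;
* (b) uniformly in $\mathfrak a$ and $x$, we have $\#(\mathfrak a\cap xW)\ll\|x\|/\mathrm{Nm}\,\mathfrak a$.

In both cases we are counting the points in $W$ of the lattice $x^{-1}\mathfrak a$, whose covolume is $\eta=\mathrm{Nm}\,\mathfrak a/\|x\|$.

For (a), multiplying $x$ by an $S$-unit does not change this lattice. So by (F1) we may assume that $|x_v|_v\to\infty$ for every $v\in S$. If $\Delta$ is a bounded fundamental domain for $\mathfrak a$, then the fundamental domain $x^{-1}\Delta$ shrinks to $0$. Since the boundary of $W$ has measure zero, $\eta\cdot\#(x^{-1}\mathfrak a\cap W)\to\operatorname{vol}(W)$.

For (b), the product formula gives $\|g\|\ge\eta$ for every nonzero $g\in x^{-1}\mathfrak a$. As $W$ is bounded and $0\notin W$, there is nothing to count unless $\eta\ll1$. Fix $w\in S$. Distinct points $g,g'\in x^{-1}\mathfrak a\cap W$ satisfy $|g-g'|_w\gg\eta$, because the other coordinates of $g-g'$ are bounded. Their $w$-coordinates are therefore the centres of disjoint balls of measure $\gg\eta$ in a fixed bounded subset of $K_w$. So there are $O(1/\eta)$ of them.

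Now choose the $f_i\in\mathcal O_S\cap x_iW$ independently and uniformly at random. By (a) and (b), as $\|x_i\|\to\infty$, the probability $\Pr(f_i\in\mathfrak a)$ tends to $1/\mathrm{Nm}\,\mathfrak a$ and is $O(1/\mathrm{Nm}\,\mathfrak a)$ uniformly in $\mathfrak a$. Let $\mathfrak p_v$ be the prime ideal of $v$. The probability of failure is at most
$$\sum_{v\notin S}\Big(\sum_i\Pr(f_i\in\mathfrak p_v^2)+\sum_{i<j}\Pr(f_i\in\mathfrak p_v)\Pr(f_j\in\mathfrak p_v)\Big).$$
By dominated convergence, this tends to $\binom{r+1}2\sum_{v\notin S}q_v^{-2}<1$ as $\min_i\|x_i\|\to\infty$. ∎

*Proof for infinite $k$.* Let $J$ be a finite set of places outside $S$. We show that if $\|x\|$ exceeds a bound *independent of $J$*, then $\mathcal O_S\cap xW$ contains a squarefree element with no zero in $J$. The $f_i$ can then be chosen one after another.

We may assume $W=\{z:v(z_v-1)\ge e\text{ for all }v\in S\}$ with $e\ge1$. The divisor $D=-\sum_{v\in S}(v(x_v)+e)\,v$ has large degree. Since $H^1(C,\mathcal O(D))=0$, there is some $g\in\mathcal O_S\cap xW$, and then $\mathcal O_S\cap xW=g+L(D)$.

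Choose $h\in L(D)$ that vanishes at no zero of $g$ outside $S$ and has $\delta(h/g)\ne0$. This is possible because $k$ is infinite and we are avoiding finitely many proper subspaces. Indeed, $L(D-v)\neq L(D)$ by (F2). Also, for $\deg D$ large, $L(D)$ contains both $h_0$ and $\tau h_0$ for some $h_0\neq0$, and $\delta$ cannot kill both $h_0/g$ and $\tau h_0/g$.

Consider $f=g+\lambda h$ with $\lambda\in k^\times$. Enlarge $J$ so that $c_v=v(g)=v(\delta(h/g))=0$ for all $v\notin S\cup J$. For these $v$, (D) gives
$$v(f)=v(f/g)\le1+v(\delta(f/g))=1+v(\lambda\,\delta(h/g))=1.$$
At each $v\in J$, the functions $g$ and $h$ do not both vanish, so $f$ vanishes for at most one $\lambda$. Thus all but finitely many $\lambda$ work. ∎

## 4. Two lemmas on $\rho$

A positive integer lies in $\rho$ if and only if all its prime factors do. In a number field, each prime $p$ divides $\#k_v^\times$ for infinitely many $v$, for instance those above primes $\equiv1\pmod p$. So $\rho=\{1\}$ for number fields.

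For the rest of this section, $K$ is a function field. A prime $p=\operatorname{char}k$ is not in $\rho$, since $1+\pi$ is not a $p$-th power when $\pi$ is a uniformizer. For $p\ne\operatorname{char}k$, Hensel's lemma shows that $\mathcal O_v^\times$ is $p$-divisible if and only if $k_v^\times$ is.

**Lemma 2.** *Let $p\ne\operatorname{char}k$ be a prime such that $k_v^\times$ is $p$-divisible for almost all $v$. Then, for every $v$, all finite extensions of $k_v$ have degree prime to $p$. In particular $p\in\rho$, by* (F4).

*Proof.* Call $v$ exceptional if $k_v^\times$ is not $p$-divisible. Let $k'=k(\sqrt{-1})$ if $p=2$, and $k'=k$ otherwise. We first show that all finite extensions of $k'$ have degree prime to $p$.

Suppose not. Then some finite Galois extension $l'/k'$ containing $\mu_p$ has degree divisible by $p$. Let $l$ be the fixed field of an element of order $p$. The degree $[l(\mu_p):l]$ divides both $p$ and $p-1$, so $\mu_p\subset l$. By Kummer theory, some $\alpha\in l^\times$ is not a $p$-th power. By (F4), every $p^j$-th root of $\alpha$ has degree $p^j$ over $l$.

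Choose a nonconstant $t\in K$ with a pole at every exceptional place. It takes the value $\alpha$ at some point of $C(\bar k)$. So $\alpha$ lies in a copy $k_w\subset\bar k$ of a nonexceptional residue field. The finite extension $lk_w$ of $l$ then contains a $p^j$-th root of $\alpha$ for every $j$, a contradiction.

It remains to embed $k'$ in every $k_v$. We may assume that $p=2$ and $[k':k]=2$. Nonexceptional residue fields contain $\sqrt{-1}$, so nonexceptional places have even degree. Choose $f$ with $v(f)=1$ that is a unit at all other exceptional places. Since $\deg\operatorname{div}f=0$, the degree of $v$ is even too. If $\sqrt{-1}\notin k_v$, then $[k_v(\sqrt{-1}):k']=\deg v$ is even, contradicting the first part. ∎

**Lemma 3.** *If $n\in\rho$ and $v_0$ is a place, then $\operatorname{Pic}(C\setminus\{v_0\})$ is $n$-divisible.*

*Proof.* It suffices to show that the class of each place $v\ne v_0$ is divisible by each prime $p\in\rho$. Let $\bar C$ be the smooth projective curve over $\bar k$ whose function field is the compositum $K\bar k$. Choose points $Q,Q_0\in\bar C$ above $v,v_0$. By (F3), there is $f\in K\bar k$ with $\operatorname{div}f\equiv Q-Q_0\pmod p$.

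Let $K'$ be the finite extension of $K$ generated by $f$ and by a uniformizer at each zero and pole of $f$. The normalized valuations at these points restrict to normalized valuations of $K'$. Let $v',v_0'$ be the places of $K'$ below $Q,Q_0$. Then $v'(f)\equiv1\pmod p$, and $p\mid w'(f)$ for all places $w'\neq v',v_0'$ of $K'$.

The formula $w(\mathrm{Nm}_{K'/K}f)=\sum_{w'\mid w}[k_{w'}:k_w]\,w'(f)$ now gives
$$\operatorname{div}(\mathrm{Nm}_{K'/K}f)\equiv[k_{v'}:k_v]\,v\pmod p\qquad\text{on }C\setminus\{v_0\}.$$
By Lemma 2, $[k_{v'}:k_v]$ is prime to $p$. ∎

## 5. Sufficiency

**Claim.** *Let $S$ be admissible and let $a_1,\dots,a_r\in A$. Suppose that $T\ne\emptyset$, or that $\sum d_ia_i=0$ for some integers $d_i>0$. Then every $y=\prod x_i^{a_i}$ with $x_i\in\prod_{v\in S\setminus T}K_v^\times$ lies in the closure of $U_A(S)$.*

*Proof.* Fix a neighbourhood $W$ of $1$ in $K_S^\times$. Without changing $y$, we can arrange that $x_i\in K_S^\times$ and that all $\|x_i\|$ are as large as we wish. If $T\neq\emptyset$, give the $x_i$ large entries at $T$. Otherwise replace $x_i$ by $t^{d_i}x_i$, where $t\in K_S^\times$ has large norm.

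Take $f_i$ as in Proposition 1 and put $P=\prod f_i^{a_i}$. For $v\notin S$,
$$v(P)=\sum v(f_i)a_i\in\{0,a_1,\dots,a_r\}\subset A.$$
Moreover $P/y=\prod(f_i/x_i)^{a_i}$ is close to $1$ when $W$ is small. ∎

**Part (2).** Suppose $N_M^+=N$. Choose $a_1,\dots,a_r\in A$ generating $N$ as a monoid. Writing $-\sum a_i$ as a nonnegative integer combination of the $a_i$ gives a relation with all $d_i>0$. Every $y$ has the form $\prod x_i^{a_i}$, so the Claim gives $(*)$.

**Part (1).** Suppose $T\ne\emptyset$ and $n=|N:N_M|\in\rho$. Choose $a_1,\dots,a_r\in A$ generating $N_M$. If $n=1$, the Claim again applies to every $y$. Otherwise $K$ is a function field.

Given $y\in\prod_{v\in S\setminus T}U(K_v)$, put $y_v=1$ for $v\notin S$. Lemma 3, applied to each coordinate with $v_0\in T$, gives $u\in U(K)$ such that
$$v(u)\equiv v(y_v)\pmod{nN}\qquad\text{for all }v\notin T.$$
Since $n\in\rho$, each $y_v/u$ is an $n$-th power in $U(K_v)$. Since $nN\subset N_M$, it has the form $\prod x_{i,v}^{a_i}$.

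Choose a finite $S'\supset S$ with $v(u)=0$ for all $v\notin S'$. By the Claim, $(y_v)_{v\in S'\setminus T}$ lies in the closure of $u\,U_A(S')=U_A(S')$. A point of $U_A(S')$ close enough to it has valuation $0$ at every place of $S'\setminus S$, and so lies in $U_A(S)$. This proves $(*)$. ∎

## 6. Necessity

**Proposition 4.** *If $(*)$ holds for a finite set $T$, possibly empty, then $|N:N_M|\in\rho$.*

*Proof.* Choose a basis $(e_j)$ of $N$ with $N_M=\bigoplus m_j\mathbb Ze_j$ and $m_j\ge0$. It suffices to show that each $m=m_j$ lies in $\rho$. Put
$$E_m=\{f\in K^\times: v(f)\in m\mathbb Z\text{ for all finite }v\notin T\}.$$
Let $J$ be any nonempty finite set of finite places outside $T$. Apply $(*)$ with $S$ the union of $J$, $T$ and the infinite places, and take the $j$-th coordinate. This shows:
$$\text{every element of }\textstyle\prod_{v\in J}\mathcal O_v^\times\text{ is a limit of elements of }E_m.\tag{†}$$
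Fix a finite place $w\notin T$.

*Step 1: if $K$ is a function field, then $m$ is nonzero in $k$.* Suppose otherwise. By (D), for $f\in E_m$ the poles of $\delta f/f$ are bounded by the fixed divisor $\sum_v c_vv+\sum_{v\in T}v$. Principal divisors have degree zero, so there is a constant $b$ with $w(\delta f/f)\le b$ for all $f\in E_m$ such that $\delta f\neq0$.

Take $h\in K$ with $w(h)$ very large and $\delta h\ne0$. (If $\delta h=0$, replace $h$ by $\tau h$.) By (D), $u=1+h$ satisfies $b<w(\delta u/u)<\infty$. By (†) and the continuity of $\delta$, so does some $f\in E_m$. This is a contradiction.

*Step 2: every prime $p$ dividing $m$ lies in $\rho$.* By Step 1, $p\ne\operatorname{char}K$. For finite $v\notin T$, the group $G=E_p/K^{\times p}$ maps to
$$H_v=\mathcal O_v^\times/\mathcal O_v^{\times p}\subset K_v^\times/K_v^{\times p}.$$
Local $p$-th powers are open and $E_m\subset E_p$. So (†) shows that $G\to\prod_{v\in J}H_v$ is surjective for every $J$. We show that $G\to H_w$ has finite kernel.

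First, $\operatorname{Pic}(C)[p]$ is finite. This is clear if $\operatorname{Pic}(C)$ is finitely generated, and so for number fields. For an arbitrary function field, it embeds in $\operatorname{Pic}(\bar C)[p]$, which is finite by (F3). Indeed, pull-back to $C_{k^{\rm sep}}$ is injective by Hilbert's Theorem 90, and the purely inseparable extension $K\bar k/Kk^{\rm sep}$ kills no $p$-torsion.

The classes in $G$ with $p\mid v(f)$ at *all* finite places form a subgroup of finite index. The map $f\mapsto[\frac1p\operatorname{div}f]$ sends this subgroup to $\operatorname{Pic}(C)[p]$, and its kernel is the image $G_0$ of $\mathcal O(C)^\times$. So $G_0$ has finite index in $G$.

For a number field, $G_0$ is finite by (F1). For a function field, $\mathcal O(C)^\times=k^\times$. The Kummer map embeds the kernel of $k^\times/k^{\times p}\to k_w^\times/k_w^{\times p}$ in the finite group $H^1(\operatorname{Gal}(l/k),\mu_p(l))$, where $l$ is a Galois closure of the separable part of $k_w/k$. In both cases, $\ker(G\to H_w)$ is finite.

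This finite kernel surjects onto $\prod_{v\in J}H_v$ whenever $w\notin J$. Hence $H_v=1$ for almost all $v$. For a function field, Lemma 2 gives $p\in\rho$, and so $m\in\rho$. For a number field, this contradicts the first paragraph of §4. So no prime divides $m$, and $m=1$. ∎

This proves the "only if" in (1). For (2), assume $(*)$ with $T=\emptyset$.

*Function fields.* Let $d$ be the greatest common divisor of the degrees of all places. Choose an admissible $S$ and integers $b_v$ with $\sum_{v\in S}b_v\deg v=-d$. Given $a\in N$, $(*)$ provides $P\in U_A(S)$ with $v(P)=b_va$ for all $v\in S$. Since $\sum_v\deg(v)\,v(P)=0$, we get
$$a=\sum_{v\notin S}\frac{\deg v}{d}\,v(P)\in N_M^+.$$

*Number fields.* Let $S$ be the set of infinite places. The homomorphism $\ell:U(K_S)\to N\otimes\mathbb R$ given by $\ell(t^a)=(\log\|t\|)\,a$ is continuous and surjective. For $P\in U_A(S)$, the product formula gives
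$$\ell(P)=\sum_{v\notin S}(\log q_v)\,v(P).$$
By $(*)$, the convex cone spanned by $A$ is therefore dense in $N\otimes\mathbb R$, and hence equal to it.

So for $a\in A$, the vector $-a$ is a nonnegative real combination of elements of $A$, and thus also a nonnegative rational one. Then $-ja\in N_M^+$ for some $j\ge1$, and $-a=-ja+(j-1)a\in N_M^+$. Therefore $N_M^+=N_M$, which equals $N$ by Proposition 4.

This completes the proof of the Theorem. ∎

## 7. A remark on the adelic formulation

This section is not used above. For admissible $S$, put $\mathbb Y_S=\prod_{v\in S\setminus T}Y_v\times\prod_{v\notin S}Z_v$. Call a set $\prod_{v\in S\setminus T}V_v\times\prod_{v\notin S}Z_v$ a *box* if each $V_v\subset Y_v$ is nonempty and open. Our definition of $M$-approximation says that $(X,M)(K)$ meets every box.

In [Mo, §§2.4, 4], the property is formalized as density in $\bigcup_S\mathbb Y_S$, with the finest topology for which all inclusions of the $\mathbb Y_S$ are continuous. The two formulations compare as follows.

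**Our property always implies density.** Let $O$ be a nonempty open set and take a point of $O$. Changing its coordinates outside a large finite set to $1$ keeps it in $O$. Choose $S$ so that all its coordinates outside $S$ equal $1$. Since $Z_v\supset U(\mathcal O_v)$ is a neighbourhood of $1$ in $Y_v$, the set $O\cap\mathbb Y_S$ contains a box.

**The two agree when every $Z_v$ is open in $Y_v$**, because boxes are then open. This holds whenever $\mathfrak M$ is open in $(\mathbb N\cup\{\infty\})^s$, for instance for integral points, Campana points, and every $\mathfrak M\subset\mathbb N^s$.

**In general the converse must be read with boxes**, because it can fail for the other formulation. Take $K=\mathbb Q$, $T=\{\infty\}$, $X=\mathbb P^1$ and $\mathfrak M=\{0,\infty\}^2$. Then $Z_p=\mathbb Z_p^\times\cup\{0,\infty\}$ and $N_M=0$.

Given a box, choose $c\in\mathbb Q^\times$ lying in all its $V_p$. Let $b$ be the product of the primes outside $S$ at which $c$ is not a unit. The sequence $cb^{j!}$ stays in one $\mathbb Y_{S'}$. It converges there to the point with coordinate $0$ at the primes dividing $b$ and $c$ elsewhere, which lies in the box. Every nonempty open set contains a box, so the rational points are dense, although $|N:N_M|=\infty$.
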